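\documentclass[aps,pre,onecolumn,10pt]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ket}[1]{\vert #1\rangle}

\begin{document}

\title{Exceptional orders and long-time limit of the unitary fractional-time Jaynes-Cummings model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A time-dependent Dyson map can turn the evolution generated by the fractional-time Schr\"odinger equation into a unitary one. For the Jaynes-Cummings model, the existence of this map has so far been assumed, and the resulting dynamics has been studied numerically at resonance. Here we settle the existence problem for every self-adjoint Hamiltonian and every order $0<\alpha<1$. The unitary description exists at all times unless the Hamiltonian has a negative eigenvalue and $\alpha$ belongs to a universal sequence $\alpha_1<\alpha_2<\cdots$, with $4/5<\alpha_1<6/7$ and $1-\alpha_k\sim\ln k/(\pi^2k)$. At these orders no Dyson map can make the Jaynes-Cummings evolution unitary. At all other orders we obtain the evolution in closed form, together with its long-time limit. For an excited atom in a coherent field, the population inversion becomes periodic if and only if $1/\alpha$ is an even integer and the squared ratio of detuning to coupling is rational. At resonance, all these periodic orders produce approximate cat states from strong fields, and their entanglement stays bounded away from zero at long times.
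\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Derivatives of noninteger order are a standard tool for describing transport with memory or long jumps \cite{podlubny,metzler}. They entered quantum mechanics through the space-fractional equation of Laskin \cite{laskin} and the fractional-time Schr\"odinger equation (FTSE) of Naber \cite{naber}. In dimensionless variables the latter reads
\begin{equation}
\label{FTSE}
\frac{i^{\alpha}}{\Gamma(1-\alpha)}\int_0^t\frac{dt'}{(t-t')^{\alpha}}\frac{d}{dt'}\ket{\Psi(t')}=\hat H\ket{\Psi(t)},\qquad 0<\alpha<1 .
\end{equation}
Its solutions do not keep their norm. For traceless two-level Hamiltonians, Cius \textit{et al.} \cite{cius22} restored unitarity with a time-dependent Dyson map, a tool of non-Hermitian quantum mechanics \cite{fring}.

Cius \cite{cius24} applied this construction to each invariant subspace of the resonant Jaynes-Cummings (JC) model \cite{jc}. The plots in that work show a nearly periodic population inversion at $\alpha=1/2$, with apparent cycles of entanglement birth and death, and a behavior described as quasi-periodic at $\alpha=1/4$. Tsutsui \textit{et al.} \cite{tsutsui} carried the numerical study further. They found that the vacuum Rabi period settles at $2\pi$ for unit coupling, that the dynamics is mimicked by a coupling with a strong initial pulse, and that cat states form at $\alpha=1/2$.

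Both works assume an invertible Dyson map, which requires that the Mittag-Leffler function $E_\alpha(z)$ have no zeros on two rays. Positive energies correspond to $\arg z=-\pi\alpha/2$. This ray is free of zeros \cite{ostrovskii}, a fact used by Chorfi \textit{et al.} \cite{chorfi} to solve Eq.~\eqref{FTSE} backward in time for positive Hamiltonians. Half of the JC levels are negative, however, and they correspond to $\arg z=\pi-\pi\alpha/2$. The zero-free sector $\pi\alpha\le|\arg z|\le\pi$ of Sedletskii \cite{sedletskii} contains this ray only for $\alpha\le2/3$.

In this work we classify all zeros on the second ray. This determines exactly when the unitary description exists, and it shows that the assumption of Refs.~\cite{cius24,tsutsui} fails at infinitely many orders. Section~\ref{sec:dyson} gives the Dyson map for an arbitrary self-adjoint Hamiltonian. Section~\ref{sec:jc} introduces the JC model with detuning, classifies the exceptional orders, and derives the unitary evolution and its long-time limit. Sections~\ref{sec:pop} and \ref{sec:ent} treat the population inversion and the entanglement analytically, and Section~\ref{sec:conc} concludes.

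\section{The Dyson map in the fractional-time scenario}
\label{sec:dyson}

Let $\hat H$ be self-adjoint and time independent, and put $\omega=e^{i\pi\alpha/2}$. The propagator of Eq.~\eqref{FTSE} is $\hat U(t)=E_\alpha(\hat Ht^\alpha/\omega)$, where $E_\alpha(z)=\sum_{j\ge0}z^j/\Gamma(\alpha j+1)$. It multiplies a component of energy $\pm\varepsilon$, $\varepsilon\ge0$, by
\begin{equation}
f_\pm(\tau)=E_\alpha(\pm\tau^\alpha/\omega),\qquad \tau=\varepsilon^{1/\alpha}t .
\end{equation}

We use two standard facts. The first is the asymptotic expansion (Theorems 1.3 and 1.4 of Ref.~\cite{podlubny}), which gives
\begin{equation}
\label{asym}
f_+=\frac{e^{-i\tau}}{\alpha}+O(\tau^{-\alpha}),\qquad
f_-=\frac{\omega\,\tau^{-\alpha}}{\Gamma(1-\alpha)}+O(\tau^{-2\alpha})
\end{equation}
as $\tau\to\infty$. The second is the integral representation \cite{naber,mainardi}
\begin{equation}
\label{rep}
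f_+=\frac{e^{-i\tau}}{\alpha}-\int_0^\infty e^{ir\tau}K_+(r)\,dr,\qquad
f_-=\int_0^\infty e^{ir\tau}K_-(r)\,dr ,
\end{equation}
with the positive integrable kernels
\begin{equation}
K_\pm(r)=\frac{\sin\pi\alpha}{\pi}\,\frac{r^{\alpha-1}}{1\mp2r^\alpha\cos\pi\alpha+r^{2\alpha}} .
\end{equation}
It follows by inverting the Laplace transform $p^{\alpha-1}/(p^\alpha\mp1)$ of $E_\alpha(\pm s^\alpha)$ and continuing through $\re s\ge0$ to $s=-i\tau$. Since $f_+(0)=1$, the integral of $K_+$ is $1/\alpha-1$. Hence
\begin{equation}
\label{fplus}
|\alpha e^{i\tau}f_+(\tau)-1|\le1-\alpha ,
\end{equation}
and $f_+$ never vanishes. Both functions are bounded, so $\hat U(t)$ is a bounded normal operator.

The Dyson maps of Refs.~\cite{cius24,tsutsui} are positive by construction, and the results reported there use $\hat\eta(0)=\hat1$. We adopt the same conventions. Thus we look for a positive self-adjoint $\hat\eta(t)$, possibly unbounded, whose domain contains the range of $\hat U(t)$ and for which $\hat u(t)=\hat\eta(t)\hat U(t)$ is unitary.

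If $\hat U(t)$ annihilates a nonzero vector, there is no such map. This obstruction persists if one allows non-Hermitian maps or another invertible $\hat\eta(0)$. If $\hat U(t)$ is injective, the spectral theorem shows that
\begin{equation}
\label{polar}
\hat\eta(t)=|\hat U(t)|^{-1},\qquad \hat u(t)=|\hat U(t)|^{-1}\hat U(t)
\end{equation}
is a solution, where $|\hat U|=(\hat U\hat U^\dagger)^{1/2}$. It is the only one. Indeed, any solution $\hat\eta$ is self-adjoint and onto, so it has a bounded inverse, and $\hat U=\hat\eta^{-1}\hat u$ gives $\hat U\hat U^\dagger=\hat\eta^{-2}$. Equation~\eqref{polar} is the usual polar decomposition, which has been used for related purposes in Refs.~\cite{mulian,reboiro}. By uniqueness, it reproduces the evolution of Refs.~\cite{cius24,tsutsui}.

It follows that the unitary description fails at time $t$ exactly when $\hat H$ has an eigenvalue $-\varepsilon<0$ with $f_-(\varepsilon^{1/\alpha}t)=0$.

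\section{Fractional-time Jaynes-Cummings dynamics}
\label{sec:jc}

\subsection{The model}

We consider an atom with states $\ket e$ and $\ket g$, coupled with strength $\mu>0$ to a mode detuned by $\Delta$:
\begin{equation}
\label{H}
\hat H=\frac{\Delta}{2}\hat\sigma_z+\mu(\hat\sigma_+\hat a+\hat\sigma_-\hat a^\dagger).
\end{equation}
As in Ref.~\cite{cius24}, which treats $\Delta=0$, it is this rotating-frame Hamiltonian that enters the FTSE. The state $\ket{g,0}$ is an eigenvector and will not be populated below. On the invariant subspace spanned by $\ket{e,n}$ and $\ket{g,n+1}$, the Hamiltonian is
\begin{equation}
\hat H^{(n)}=\begin{bmatrix}\Delta/2&\mu\sqrt{n+1}\\ \mu\sqrt{n+1}&-\Delta/2\end{bmatrix}.
\end{equation}
Its eigenvalues are $\pm\varepsilon_n$, and we write
\begin{equation}
\varepsilon_n=\mu\sqrt{n+b},\qquad b=1+\frac{\Delta^2}{4\mu^2},\qquad \Omega_n=\varepsilon_n^{1/\alpha}.
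\end{equation}
The determinant of the corresponding block of $\hat U(t)$ is $f_+(\Omega_nt)f_-(\Omega_nt)$. This is the function $D^{(n)}_\alpha$ whose logarithm appears in the Dyson map of Ref.~\cite{cius24}.

\subsection{Zeros of the fractional time-evolution}
\label{sec:zeros}

We now prove the following statement, which does not depend on the Hamiltonian.

\textit{The pairs $(\alpha,\tau)$ with $0<\alpha<1$, $\tau\ge0$, and $f_-(\tau)=0$ form one infinite sequence $(\alpha_k,\tau_k)$, $k=1,2,\dots$, strictly increasing in both entries. Each zero is simple, and}
\begin{equation}
\label{main}
\frac45<\alpha_1<\frac67,\qquad \tau_k\sim2\pi k,\qquad 1-\alpha_k\sim\frac{\ln k}{\pi^2k}\quad(k\to\infty).
\end{equation}

The idea is to split $f_-$ into a damped oscillation and an algebraic tail. The two have equal modulus along a single curve in the $(\alpha,\tau)$ plane, and their relative phase increases strictly along it. Decimal constants below are rounded in the safe direction.

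\subsubsection{Orders $\alpha\le2/3$}

The derivative of $K_-$ has the sign of $-[(1+\alpha)v^2+2v\cos\pi\alpha+1-\alpha]$, with $v=r^\alpha$. This is negative, because $\cos\pi\alpha\ge-1/2$ and $4(1-\alpha^2)>1$. The sine transform of a strictly decreasing integrable function is positive, as one sees by pairing consecutive half-periods. Hence $\im f_->0$ for $\tau>0$, and there are no zeros, in agreement with Ref.~\cite{sedletskii}.

\subsubsection{Splitting for $\alpha>2/3$}

Now $K_-$ has one pole in the first quadrant, at $r=e^{i\theta}$ with $\theta=\pi(1-\alpha)/\alpha<\pi/2$. Its residue is $1/(2\pi i\alpha)$. Since $K_-=O(|r|^{-1-\alpha})$, we can rotate the contour in Eq.~\eqref{rep} to $r=i\rho$ and obtain
\begin{equation}
\label{split}
f_-=\frac1\alpha\exp(i\tau e^{i\theta})+R,\qquad
R=\frac{\omega\sin\pi\alpha}{\pi}\int_0^\infty\frac{e^{-\tau\rho}\rho^{\alpha-1}}{Q(\rho^\alpha)}\,d\rho ,
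\end{equation}
where $Q(v)=1+2\omega v\cos\pi\alpha+\omega^2v^2$. Let $q=1/Q$, and let $\langle\cdot\rangle$ denote the average over $y>0$ with density $y^{\alpha-1}e^{-y}/\Gamma(\alpha)$. For $\tau>0$ we then have
\begin{equation}
\label{M}
R=\frac{\omega M}{\Gamma(1-\alpha)\tau^\alpha},\qquad M=\langle q(v)\rangle,\qquad v=(y/\tau)^\alpha .
\end{equation}

We first locate the phase of $R$. The functions
\begin{equation}
\im(\omega q)=\frac{(1-v^2)\sin\frac{\pi\alpha}2}{|Q|^2},\qquad
\im q=-\frac{2v\sin\frac{\pi\alpha}2\left(\cos\pi\alpha+v\cos\frac{\pi\alpha}2\right)}{|Q|^2}
\end{equation}
each change sign once on $v>0$, from positive to negative. An integrable $g(\rho)$ with such a sign change at $\rho_0$ satisfies $\int e^{-\tau\rho}g\,d\rho>e^{-\tau\rho_0}\int g\,d\rho$ for $\tau>0$. Moreover $R(0)=1-1/\alpha$, so $\im R(0)=0$ and $\im[R(0)/\omega]>0$. Therefore $\im R>0$ and $\im(R/\omega)>0$ for $\tau>0$, that is,
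\begin{equation}
\label{argR}
\pi\alpha/2<\arg R<\pi .
\end{equation}

With this branch of the argument, define
\begin{equation}
\label{G}
G=i\tau e^{i\theta}-\ln(\alpha R),\qquad f_-=R\,(1+e^{G}).
\end{equation}
Writing $x=\tau\sin\theta$, we have
\begin{equation}
\label{ReIm}
\re G=-x+\ln\frac{\tau^\alpha\Gamma(1-\alpha)}{\alpha|M|},\qquad \im G=\tau\cos\theta-\arg R .
\end{equation}
By Eq.~\eqref{argR}, $\im G>-\pi$ for $\tau>0$. The zeros of $f_-$ are thus the solutions of
\begin{equation}
\label{zero}
\re G=0,\qquad \im G=(2k-1)\pi,\qquad k=1,2,\dots
\end{equation}
For $\tau\le4$ we have $\im G<4-\pi/3<\pi$. For the rest of this subsection we therefore take $\tau\ge4$.

Next we bound $|M|$ from below. With $w=\cos(\pi\alpha/2)<1/2$,
\begin{equation}
\label{Q2}
|Q|^2=(1+v^2)^2-4w(1-2w^2)\,v(1+v^2)-4w^2(3-4w^2)\,v^2\le(1+v^2)^2 .
\end{equation}
The function $d(v)=(1-v^2)[|Q|^{-2}-(1+v^2)^{-2}]$ is nonnegative for $v\le1$ and obeys $d(1/v)=-v^2d(v)$. Substituting $\rho\to1/\rho$ on $\rho>1$ gives
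\begin{equation}
\langle d(v)\rangle=\frac{\tau^\alpha}{\Gamma(\alpha)}\int_0^1\left(e^{-\tau\rho}-e^{-\tau/\rho}\right)\rho^{\alpha-1}d(\rho^\alpha)\,d\rho\ge0 .
\end{equation}
Also $(1-v^2)/(1+v^2)^2\ge1-9v/8$, because the maximum of $v(3+v^2)/(1+v^2)^2$, attained at $v^2=2\sqrt3-3$, is below $1.11$. It follows that
\begin{equation}
|M|\ge\im(\omega M)\ge\left(1-\tfrac98\langle v\rangle\right)\sin\tfrac{\pi\alpha}2 .
\end{equation}
Jensen's inequality gives $\langle v\rangle\le(\alpha/\tau)^\alpha$, which decreases in both $\alpha$ and $\tau$. Hence
\begin{equation}
\label{Mlow}
\begin{aligned}
\langle v\rangle&<0.303,& |M|&>0.57 &&(\alpha>2/3),\\
\langle v\rangle&<0.276,& |M|&>0.65 &&(\alpha\ge4/5).
\end{aligned}
\end{equation}

\subsubsection{Orders $2/3<\alpha\le4/5$}

Here $\theta\ge\pi/4$, so $\tau\le\sqrt2\,x$. If $\im G\ge\pi$, Eq.~\eqref{argR} gives $x\ge\tau\cos\theta>4\pi/3$. Using $\Gamma(1-\alpha)\le1/(1-\alpha)$, we find
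\begin{equation}
\label{small}
e^{\re G}\le\frac{(\sqrt2\,x)^{4/5}e^{-x}}{0.57\,\alpha(1-\alpha)}<\frac{0.063}{0.57\times0.16}<1 .
\end{equation}
Equation~\eqref{zero} has no solution in this range.

\subsubsection{Orders $4/5\le\alpha<1$}

The coefficients $4w(1-2w^2)$ and $4w^2(3-4w^2)$ in Eq.~\eqref{Q2} increase with $w$ on $[0,\cos(2\pi/5)]$, and both equal $1$ at the right end. Therefore
\begin{equation}
\label{Qlow}
|Q|^2\ge1-v+v^2-v^3+v^4=\left(v^2-\tfrac v2\right)^2+\tfrac34\left(v-\tfrac23\right)^2+\tfrac23\ge\tfrac23 ,
\end{equation}
and $|M|\le\sqrt{3/2}$. With a prime denoting $\partial_v$, one has the identities $Q'^2=4\omega^2(Q-\sin^2\pi\alpha)$ and $\partial_\alpha Q=\frac{i\pi}2vQ'-2\pi\omega v\sin\pi\alpha$. Since $\sin\pi\alpha<0.588$, they yield
\begin{equation}
\label{dq}
|q'|\le\frac{2\sqrt{|Q|+0.346}}{|Q|^2}<3.24,\qquad |\partial_\alpha q|\le10.7\,v .
\end{equation}

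Let $L=\ln\Gamma$. Differentiating Eq.~\eqref{M} gives $\tau\partial_\tau M=-\alpha\langle vq'\rangle$ and
\begin{equation}
\partial_\alpha M=\langle\partial_\alpha q\rangle+\alpha^{-1}\langle q'\,v\ln v\rangle+\langle[\ln y-L'(\alpha)]\,q\rangle .
\end{equation}
The first term has modulus below $2.96$, by Eqs.~\eqref{Mlow} and \eqref{dq}. For the second we use $|v\ln v|\le(1+v^2)/e$ and $\langle v^2\rangle\le[\alpha(\alpha+1)/16]^\alpha<0.19$, which give the bound $1.78$. In the third, $\ln y$ has mean $L'(\alpha)$ and variance $L''(\alpha)=\sum_{j\ge0}(j+\alpha)^{-2}\le\alpha^{-2}+(\alpha+\frac12)^{-1}<2.34$, so the Cauchy-Schwarz inequality gives the bound $1.88$. Dividing by $|M|>0.65$, we obtain
\begin{equation}
\label{dM}
|\tau\partial_\tau\ln M|<1.4\,\alpha,\qquad |\partial_\alpha\ln M|<10.2 .
\end{equation}

These estimates fix the signs of the derivatives of $G$,
\begin{subequations}
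\begin{align}
A&=\tau\partial_\tau G=i\tau e^{i\theta}+\alpha-\tau\partial_\tau\ln M,\\
B&=\partial_\alpha G=\frac{\pi\tau e^{i\theta}}{\alpha^2}+\ln\tau-\frac1\alpha-L'(1-\alpha)-\frac{i\pi}2-\partial_\alpha\ln M .
\end{align}
\end{subequations}
We have $\tau\cos\theta\ge2\sqrt2$, $\ln\tau>1/\alpha$, and $-L'(1-\alpha)=(1-\alpha)^{-1}-L'(2-\alpha)>5$, since $\Gamma$ decreases on $[1,6/5]$. Thus, in the whole region,
\begin{equation}
\label{sign1}
\im A>1.4,\qquad \re B>2\sqrt2\,\pi+5-10.2>0 .
\end{equation}
At a point where $\re G=0$, Eq.~\eqref{ReIm} with $\tau^\alpha/\alpha>3.789$ and $\Gamma(2-\alpha)\ge\Gamma(6/5)>0.9181$ gives
\begin{equation}
\label{xlow}
x>\ln\frac{2.84}{1-\alpha}>4\alpha^2 .
\end{equation}
To check the last step, put $\alpha=4/5+\delta$. The logarithm exceeds $2.65+5\delta+12.5\delta^2$, and $0.09-1.4\delta+8.5\delta^2$ has no real root. Consequently,
\begin{equation}
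\label{sign2}
\re A<-4\alpha^2+2.4\alpha<0,\qquad \im B>\tfrac{7\pi}2-10.2>0\qquad\text{where }\re G=0 .
\end{equation}

We can now describe the set $\re G=0$. At fixed $\tau$, $\re G$ increases with $\alpha$ and tends to $+\infty$ as $\alpha\to1$. At fixed $\alpha$, it tends to $-\infty$ as $\tau\to\infty$ and can cross zero only downward. Let $\tau_0$ be the smallest $\tau\ge4$ at which $\re G\le0$ for $\alpha=4/5$. The set $\re G=0$ is then the graph of a smooth function $\alpha(\tau)$ on $\tau\ge\tau_0$, and $\alpha(\tau)\to1$.

The graph starts with $\im G<\pi$. This is already known if $\tau_0=4$. Otherwise $\alpha(\tau_0)=4/5$, and $\tau_0<5$, because $\Gamma(1/5)<4.591$ makes $\re G<-3.53+1.29+2.18<0$ at $\tau=5$. In that case $\im G<5/\sqrt2-2\pi/5<\pi$.

Along the graph, Eqs.~\eqref{sign1} and \eqref{sign2} give
\begin{equation}
\tau\frac{d\alpha}{d\tau}=-\frac{\re A}{\re B}>0,\qquad
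\tau\frac{d\im G}{d\tau}=\im A-\frac{\re A\,\im B}{\re B}>1.4 .
\end{equation}
Hence $\im G$ takes each value $(2k-1)\pi$ exactly once. This defines $(\alpha_k,\tau_k)$ and shows that both entries increase, with $\alpha_1>4/5$ and $\alpha_k\to1$. The zeros are simple, since $\partial_\tau f_-=-RA/\tau\neq0$ there.

Points of the graph with $\alpha\ge6/7$ have $\sin\theta\le1/2$, so $\tau>5.97$ by Eq.~\eqref{xlow}. The graph therefore starts below $\alpha=6/7$ and crosses this value at some $\tau>5.97$. There $\theta=\pi/6$ and $\langle v\rangle<0.19$, so $|M-1|\le3.24\langle v\rangle<0.616$ and $\arg M<0.67$. It follows that $\im G>5.17-3\pi/7-0.67>\pi$, which proves $\alpha_1<6/7$.

Finally, Eqs.~\eqref{ReIm} and \eqref{zero} give $\tau_k\sim2\pi k$ and $x_k=\alpha_k\ln\tau_k-\ln(1-\alpha_k)+O(1)$. Since $x_k\sim\pi(1-\alpha_k)\tau_k$, the second relation becomes $x_k+\ln x_k=(1+\alpha_k)\ln\tau_k+O(1)$. Thus $x_k\sim2\ln k$, and the proof of Eq.~\eqref{main} is complete.

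\subsection{Unitary evolution and its long-time limit}

Combining Secs.~\ref{sec:dyson} and \ref{sec:zeros} gives our main result.

\textit{For a self-adjoint $\hat H$, the unitary description exists for all $t\ge0$ if and only if $\alpha\notin\{\alpha_k\}$ or $\hat H$ has no negative eigenvalue. It is then given by Eq.~\eqref{polar}.}

In particular, it exists for every Hamiltonian when $\alpha\le4/5$, a range containing all the fractional orders plotted in Ref.~\cite{cius24}. For the JC model at $\alpha=\alpha_k$, the propagator annihilates the lower eigenvector of $\hat H^{(n)}$ at $t=\tau_k/\Omega_n$. These times accumulate at $t=0$, so the description fails on every initial time interval. The gaps cannot be filled by continuity, because $f_-/|f_-|$ changes sign at a simple zero.

From now on let $\alpha\notin\{\alpha_k\}$, and let $N(\alpha)$ be the number of exceptional orders below $\alpha$. Write $f_\pm=|f_\pm|e^{i\phi_\pm}$, with $\phi_\pm$ continuous and $\phi_\pm(0)=0$. We claim that
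\begin{equation}
\label{phases}
\phi_+(\tau)=-\tau+O(\tau^{-\alpha}),\qquad
\phi_-(\tau)=\frac{\pi\alpha}2+2\pi N(\alpha)+O(\tau^{-\alpha}).
\end{equation}
Modulo $2\pi$ this is Eq.~\eqref{asym}. Equation~\eqref{fplus} excludes extra turns of $\phi_+$, and $\im f_->0$ excludes them for $\phi_-$ when $\alpha\le2/3$.

For $\alpha>2/3$ we use Eq.~\eqref{G}. As $\tau\to0^+$, $\arg R\to\pi$ and the principal argument of $1+e^G$ tends to $-\pi$. As $\tau\to\infty$, $\arg R\to\pi\alpha/2$ and $e^G\to0$. The number of extra turns is therefore the signed number of times that $1+e^G$ crosses the negative axis for $\tau>0$. A crossing requires $\im G=(2k-1)\pi$ and $\re G>0$, so by Eq.~\eqref{small} there is none for $\alpha\le4/5$. For $\alpha\ge4/5$, since $\im A>1.4$, the condition $\im G=(2k-1)\pi$ defines one value of $\tau$, smooth in $\alpha$, and any crossing is counterclockwise. Along this curve $\re G$ vanishes only at $\alpha_k$, where its derivative is $\re B-\re A\,\im B/\im A>0$. The $k$th crossing thus occurs exactly when $\alpha>\alpha_k$, which proves Eq.~\eqref{phases}.

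Define $\hat u_\infty(t)$ to be $\exp(-it\hat H^{1/\alpha})$ on the spectral subspace $\hat H\ge0$, and the constant $\omega$ on $\hat H<0$. Equation~\eqref{phases} and the spectral theorem give
\begin{equation}
\label{limit}
\big\Vert[\hat u(t)-\hat u_\infty(t)]\psi\big\Vert\le C\,t^{-\alpha}\big\Vert\,|\hat H|^{-1}\psi\big\Vert
\end{equation}
for all $t>0$ and all $\psi$ in the domain of $|\hat H|^{-1}$. Here and below, $C$ denotes constants that depend only on $\alpha$. The role of $\hat H^{1/\alpha}$ for positive Hamiltonians is well known \cite{naber,rougirel}. What shapes the JC dynamics is that the phases of the negative levels come to rest.

With $\Phi=\phi_--\phi_+$, each block of the JC evolution is
\begin{equation}
\label{un}
\hat u^{(n)}(t)=e^{i(\phi_++\phi_-)/2}\left[\cos\frac\Phi2-i\,\frac{\hat H^{(n)}}{\varepsilon_n}\sin\frac\Phi2\right],
\end{equation}
where all phases are evaluated at $\tau=\Omega_nt$. At resonance, and up to the prefactor, this is an ordinary JC block with coupling $\gamma_n(t)=\frac12\frac{d}{dt}\Phi(\Omega_nt)$. The pulse computed in Ref.~\cite{tsutsui} is $|\gamma_0|$. Equation~\eqref{phases} yields the exact area rule
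\begin{equation}
\int_0^\infty\left[\gamma_n(t)-\frac{\Omega_n}2\right]dt=\frac{\pi\alpha}4+\pi N(\alpha),
\end{equation}
with the integral taken as an improper one. The excess area is independent of $n$ and $\mu$, and it jumps by $\pi$ at each exceptional order.

\section{Population inversion}
\label{sec:pop}

Let the initial state be $\ket e\otimes\sum_nc_n\ket n$, and put $p_n=|c_n|^2$ and $\kappa_n=(n+1)/(n+b)$. By Eq.~\eqref{un}, the mean value of $\hat\sigma_z$ is exactly
\begin{equation}
W(t)=\sum_{n\ge0}p_n\left[1-\kappa_n+\kappa_n\cos\Phi(\Omega_nt)\right].
\end{equation}
By Eq.~\eqref{phases}, it differs by at most $Ct^{-\alpha}(\sum_np_n/\varepsilon_n^2)^{1/2}$ from
\begin{equation}
\label{Winf}
W_\infty(t)=\sum_{n\ge0}p_n\left[1-\kappa_n+\kappa_n\cos\left(\Omega_nt+\frac{\pi\alpha}2\right)\right].
\end{equation}
The limiting Rabi frequency is $\varepsilon_n^{1/\alpha}$. As $\alpha\to1$ it tends to half the standard value $2\varepsilon_n$, because only the upper level keeps rotating. For the vacuum with $\mu=1$ and $\Delta=0$ it equals $1$ at every order, which accounts for the period $2\pi$ observed in Ref.~\cite{tsutsui}.

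Now take a coherent field, $c_n=e^{-|\beta|^2/2}\beta^n/\sqrt{n!}$ with $\beta\ne0$. Since $\sum_np_n/(n+1)\le|\beta|^{-2}$,
\begin{equation}
\label{err}
|W(t)-W_\infty(t)|\le\frac{C}{\mu|\beta|t^\alpha},
\end{equation}
and Eq.~\eqref{limit} gives a bound of the same form for the state vector. The limiting dynamics is therefore accurate at long times, and also at any fixed $t>0$ for a strong field.

We call $W$ asymptotically periodic with period $T>0$ if $W(t+T)-W(t)\to0$.

\textit{The inversion is asymptotically periodic if and only if $\alpha=1/(2m)$ for a positive integer $m$ and $\Delta^2/\mu^2$ is rational. If $b=j/l$ in lowest terms, the least period is}
\begin{equation}
\label{period}
T=2\pi\,(l/\mu^2)^m .
\end{equation}

To prove this, suppose $W_\infty(t+T)-W_\infty(t)\to0$, multiply by $e^{-i\Omega_nt}$, and average over $t>0$. The series~\eqref{Winf} converges uniformly and its frequencies are distinct, so $p_n\kappa_n(e^{i\Omega_nT}-1)=0$. Thus $T$ is a period exactly when all the numbers
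\begin{equation}
a_n=\frac{\Omega_nT}{2\pi}=\lambda\,(n+b)^\nu,\qquad \nu=\frac1{2\alpha},\qquad \lambda=\frac{\mu^{1/\alpha}T}{2\pi},
\end{equation}
are integers. We apply a classical finite-difference argument. The difference of order $r=\lfloor\nu\rfloor+1$ of $a_n$ equals $\lambda\nu(\nu-1)\cdots(\nu-r+1)(\xi+b)^{\nu-r}$ for some $\xi\in[n,n+r]$. It is an integer that tends to zero, so it eventually vanishes, and $\nu$ must be an integer $m$. The differences of orders $m$ and $m-1$ are then $\lambda\,m!$ and $\lambda\,m!\,[n+b+(m-1)/2]$, so $b$ is rational. Conversely, for $b=j/l$ we have $a_n=\lambda l^{-m}(ln+j)^m$. Since $j^m$ and $(l+j)^m$ are coprime, all $a_n$ are integers exactly when $\lambda l^{-m}$ is one. This gives Eq.~\eqref{period}.

At resonance with $\mu=1$, the orders $1/2,1/4,1/6,\dots$ therefore all have period $2\pi$, and no other order is asymptotically periodic. This replaces the estimate $6.18$ given for $\alpha=1/2$ in Ref.~\cite{cius24}, and it shows that the quasi-periodic pattern seen there at $\alpha=1/4$ converges to a periodic one. For $\alpha=1/2$ and $\Delta=0$ the frequencies are linear in $n$, as in the Buck-Sukumar model \cite{buck}, and Eq.~\eqref{Winf} sums to
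\begin{equation}
W_\infty(t)=e^{-|\beta|^2(1-\cos\mu^2t)}\cos\left(\mu^2t+|\beta|^2\sin\mu^2t+\frac\pi4\right).
\end{equation}

\section{Atom-field entanglement}
\label{sec:ent}

We keep the coherent initial field and set $\Delta=0$. A local unitary that commutes with $\hat H$ removes the phase of $\beta$, so we take $\beta>0$. The limiting state is
\begin{equation}
\label{psiinf}
\ket{\psi_\infty(t)}=\frac\omega2\sum_{n\ge0}c_n\Big[(z_n+1)\ket{e,n}+(z_n-1)\ket{g,n+1}\Big],\qquad z_n=\frac{e^{-i\Omega_nt}}{\omega}.
\end{equation}
Let $S(t)$ be the von Neumann entropy of the atom in the exact state $\ket{\psi(t)}$, and $S_\infty(t)$ its value in the state~\eqref{psiinf}. The entropy of a two-level system is uniformly continuous, so $S-S_\infty\to0$.

\textit{At every periodic order $\alpha=1/(2m)$ one has $\liminf_{t\to\infty}S(t)>0$. In contrast, $\liminf_{t\to\infty}S(t)=0$ for all but countably many $\alpha$.}

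For the first statement, $S_\infty$ is continuous and periodic, so it suffices to show that Eq.~\eqref{psiinf} is never a product state. Here
\begin{equation}
z_n=\exp\left[-i(n+1)^ms-\frac{i\pi}{4m}\right],\qquad s=\mu^{2m}t .
\end{equation}
In a product state the field vectors multiplying $\ket e$ and $\ket g$ are linearly dependent, which leaves two cases. Either the second vector vanishes, so that all $z_n=1$, or the first is $\zeta$ times the second, so that
\begin{equation}
\label{prod}
z_0=-1,\qquad c_{n+1}(z_{n+1}+1)=\zeta\,c_n(z_n-1)\quad(n\ge0).
\end{equation}
In both cases $z_0=\pm1$, so $s$ is an integer multiple of $\pi/(4m)$. Then $z_{8m}=z_0$ and $z_{8m-1}=1/\omega\neq\pm1$, which excludes the first case. In the second, Eq.~\eqref{prod} at $n=8m-1$ forces $\zeta=0$. All $z_n$ then equal $-1$, again a contradiction.

For the second statement, fix integers $k_0,\dots,k_J$, not all zero. The function $\sum_nk_n(n+1)^\nu$ is analytic in $\nu$ and not identically zero, so it has at most countably many zeros. Outside a countable set of orders, the $\Omega_n$ are therefore rationally independent. By Kronecker's theorem, any finite number of the $z_n$ then come simultaneously as close to $1$ as desired, at arbitrarily late times. Since $\sum_np_n$ converges, $\ket{\psi_\infty}$ returns arbitrarily close to the product state $\omega\ket e\ket\beta$.

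The late-time minima in the entanglement cycles of Ref.~\cite{cius24} are thus not zeros. They are small for strong fields, for the following reason. When $s$ is an odd multiple of $\pi$, we have $e^{-i\Omega_nt}=(-1)^{n+1}$ for every $m$. With the shift $\hat V\ket n=\ket{n+1}$, Eq.~\eqref{psiinf} becomes
\begin{equation}
\ket{\psi_\infty}=\tfrac12\ket e\big(\omega\ket\beta-\ket{{-\beta}}\big)-\tfrac12\ket g\,\hat V\big(\omega\ket\beta+\ket{{-\beta}}\big).
\end{equation}
Jensen's inequality gives $\langle\beta|\hat V\ket\beta=\sum_np_n\beta/\sqrt{n+1}\ge\beta/\sqrt{\beta^2+1}\ge1-1/(2\beta^2)$. Because $\hat V$ anticommutes with the photon parity, it follows that $\Vert\hat V\ket{{\pm\beta}}\mp\ket{{\pm\beta}}\Vert\le1/\beta$. Together with Eq.~\eqref{limit}, this yields for the exact state
\begin{equation}
\left\Vert\,\ket{\psi(t)}-\frac{\ket e-\ket g}{\sqrt2}\otimes\frac{\omega\ket\beta-\ket{{-\beta}}}{\sqrt2}\right\Vert\le\frac{1+Cs^{-\alpha}}{\beta},\qquad s=\pi,3\pi,\dots
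\end{equation}
Up to an error of order $1/\beta$, the atom factors out and leaves the field in a cat state. This resembles the disentanglement found by Gea-Banacloche at half the revival time of the standard model \cite{gea}. It proves the formation of cat states reported numerically at $\alpha=1/2$ \cite{tsutsui}, identifies their relative phase, and extends the effect to every $\alpha=1/(2m)$.

\section{Conclusions}
\label{sec:conc}

We have determined when the FTSE with a self-adjoint Hamiltonian admits a unitary description. The only obstruction is a negative eigenvalue combined with one of the exceptional orders $\alpha_k$, which begin between $4/5$ and $6/7$ and accumulate at $1$. The JC model meets this obstruction at every detuning, whatever Dyson map is chosen. The same criterion applies to Hamiltonians without a two-level block structure, such as that of the quantum Rabi model.

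At the remaining orders, and for the positive Dyson map with $\hat\eta(0)=\hat1$, positive levels eventually rotate at the frequency $\varepsilon^{1/\alpha}$, while negative levels stop at the phase $\pi\alpha/2+2\pi N(\alpha)$. This law explains the Rabi periods, the periodic regime, and the cat states seen in Refs.~\cite{cius24,tsutsui}, and it shows that $\alpha=1/2$ is the first member of the family $\alpha=1/(2m)$. Our arguments rely on the spectral theorem, so the existence problem remains open for time-dependent couplings and for non-Hermitian Hamiltonians.

\begin{thebibliography}{99}
\bibitem{podlubny} I. Podlubny, \textit{Fractional Differential Equations} (Academic Press, San Diego, 1999).
\bibitem{metzler} R. Metzler and J. Klafter, Phys. Rep. \textbf{339}, 1 (2000).
\bibitem{laskin} N. Laskin, Phys. Lett. A \textbf{268}, 298 (2000).
\bibitem{naber} M. Naber, J. Math. Phys. \textbf{45}, 3339 (2004).
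\bibitem{cius22} D. Cius, L. Menon Jr., M. A. F. dos Santos, A. S. M. de Castro, and F. M. Andrade, Phys. Rev. E \textbf{106}, 054126 (2022).
\bibitem{fring} A. Fring and M. H. Y. Moussa, Phys. Rev. A \textbf{93}, 042114 (2016).
\bibitem{cius24} D. Cius, Unitary description of the Jaynes-Cummings model under fractional-time dynamics, arXiv:2409.05841.
\bibitem{jc} E. T. Jaynes and F. W. Cummings, Proc. IEEE \textbf{51}, 89 (1963).
\bibitem{tsutsui} T. T. Tsutsui, D. Cius, A. S. M. de Castro, and F. M. Andrade, Fractional-time Jaynes-Cummings model: Unitary description of its quantum dynamics, inverse problem and photon statistics, arXiv:2604.20001.
\bibitem{ostrovskii} I. V. Ostrovskii and I. N. Peresyolkova, Anal. Math. \textbf{23}, 283 (1997).
\bibitem{chorfi} S. E. Chorfi, F. Et-tahri, L. Maniar, and M. Yamamoto, Forward and backward problems for abstract time-fractional Schr\"odinger equations, arXiv:2510.03600.
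\bibitem{sedletskii} A. M. Sedletskii, Math. Notes \textbf{75}, 372 (2004).
\bibitem{mainardi} F. Mainardi, Discrete Contin. Dyn. Syst. Ser. B \textbf{19}, 2267 (2014).
\bibitem{mulian} Y. Mulian, On the exact solution for the Schr\"odinger equation, arXiv:2402.18499.
\bibitem{reboiro} A. Fring and M. Reboiro, Bounded Dyson maps and cavity-driven transitions in a time-dependent non-Hermitian spin-boson model, arXiv:2605.20019.
\bibitem{rougirel} A. Rougirel and H. Emamirad, Time fractional Schr\"odinger equation, arXiv:1805.06844.
\bibitem{buck} B. Buck and C. V. Sukumar, Phys. Lett. A \textbf{81}, 132 (1981).
\bibitem{gea} J. Gea-Banacloche, Phys. Rev. Lett. \textbf{65}, 3385 (1990).
\end{thebibliography}

\end{document}
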